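\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gtwo}{\mathbf{G}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bq}{/\!\!/}

\begin{document}

\begin{center}
\textbf{A short classification of the reduced biquotients of dimension 4 and 5}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a direct proof of DeVito's classification of the reduced biquotients $G\bq H$ of dimension $4$ and $5$, including the actions and the diffeomorphism types. The main step is a dimension count based on the map $\pi_3(H)\to\pi_3(G)$. No earlier classification of biquotients is used.
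\end{abstract}

\section{Introduction}

Let $G$ and $H$ be compact Lie groups and let $f=(f_1,f_2):H\to G\times G$ be a homomorphism with finite kernel. Then $H$ acts on $G$ by $h\ast g=f_1(h)gf_2(h)^{-1}$. The action is \emph{effectively free} if every element with a fixed point acts trivially, and the orbit space $G\bq H$ is then a closed manifold, known as a biquotient. The action is \emph{homogeneous} if $f_1$ or $f_2$ is trivial. Since the work of Gromoll and Meyer \cite{GM}, biquotients have been a principal source of metrics of non-negative curvature. These metrics depend on the presentation, so one wants to know the actions as well as the manifolds.

Following \cite{De1}, we say $G\bq H$ is \emph{reduced} if $G$ is simply connected, $H$ is connected, and no simple factor of $H$ is transitive on a simple factor of $G$. Every simply connected biquotient has such a presentation \cite[Lemma 3.3]{To}. Two actions are \emph{equivalent} if the images $f(H)$ are related by conjugating in $G\times G$, applying an automorphism of $G$ on both sides, and interchanging left and right on simple factors of $G$. The last operation is induced by inversion of a factor. It is implicit in \cite[Section 3]{De1}, where single coordinates of $S^3\subseteq\C^2$ are conjugated.

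Our purpose is to reprove the two main theorems of DeVito \cite{De1}.

\begin{theorem}[DeVito]\label{ThmA}
Up to equivalence, every inhomogeneous action defining a reduced biquotient $M^4=G\bq H$ is listed below. Each row is an effectively free action whose quotient has the indicated diffeomorphism type.
\begin{center}
\begin{tabular}{|r|c|c|c|c|}
\hline
 & $M$ & $G$ & $H$ & left $\times$ right\\
\hline
1 & $S^4$ & $Sp(2)$ & $Sp(1)^2$ & $Sp(1)\times\Delta Sp(1)$\\
2 & $S^4$ & $SU(4)$ & $SU(3)\times SU(2)$ & $SU(3)\times\Delta SU(2)$\\
3 & $S^4$ & $Spin(8)$ & $Spin(7)\times SU(2)$ & $Spin(7)\times\Delta SU(2)$\\
4 & $S^4$ & $Spin(8)$ & $Spin(7)\times SU(2)$ & $\overline{Spin(7)}\times\overline{SU(2)}$\\
5 & $S^4$ & $Spin(7)$ & $\Gtwo\times SU(2)$ & $\Gtwo\times\overline{SU(2)}$\\
\hline
6 & $\C P^2$ & $SU(3)$ & $SU(2)\times S^1$ & $\diag(zA,\bar z^2)\times\diag(z^4,z^4,\bar z^8)$\\
7 & $\C P^2$ & $SU(4)$ & $Sp(2)\times S^1$ & $Sp(2)\times\diag(z,z,z,\bar z^3)$\\
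\hline
8 & $S^2\times S^2$ & $Sp(1)^2$ & $T^2$ & $(z^2,wz^s)\times(1,z^s)$, $s$ even\\
9 & $\C P^2\#-\C P^2$ & $Sp(1)^2$ & $T^2$ & $(z^2,wz^s)\times(1,z^s)$, $s$ odd\\
10 & $\C P^2\#\C P^2$ & $Sp(1)^2$ & $T^2$ & $(zw,zw^2)\times(w,z)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The symbol $\Delta$ stands for $A\mapsto\diag(A,A)$, lifted from $SU(4)\subseteq SO(8)$ in row 3. The group $\overline{Spin(7)}$ is embedded by the spin representation, and $\overline{SU(2)}$ is the standard $Spin(3)$.

\begin{theorem}[DeVito]\label{ThmB}
Up to equivalence, every inhomogeneous action defining a reduced biquotient $M^5=G\bq H$ is an action $(z^a,z^b)\times(z^c,z^d)$ of $H=S^1$ on $G=Sp(1)^2$, with $\gcd(a,b,c,d)=1$. Such an action is effectively free in exactly the following two cases.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$\gcd(a^2-c^2,b^2-d^2)$ & diffeomorphism type of $M$\\
\hline
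$1$ & $S^3\times S^2$\\
$4$ & $S^3\,\hat\times\,S^2$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

We write $S^3\,\hat\times\,S^2$ for the nontrivial linear $S^3$ bundle over $S^2$.

The proof in \cite{De1} builds on several earlier classifications. These are Eschenburg's, of free actions of maximal rank on simple groups \cite{Es}; that of Kapovitch--Ziller \cite{KZ} and Totaro \cite{To}, of biquotients with singly generated rational cohomology; and Pavlov's, of elliptic homotopy types and of $5$-dimensional biquotients \cite{Pa1,Pa2}. It also uses Singhof's formula for Stiefel--Whitney classes \cite{Si}. We need none of these. Apart from standard topology and standard facts on compact Lie groups and their representations, we quote only an inequality of Friedlander and Halperin and, as \cite{De1} does, the theorem of Smale and Barden.

The idea is as follows. Unless $M$ is a rational $4$-sphere, $\pi_3(H)\to\pi_3(G)$ is injective. A nonzero term of a determinant then assigns to each simple factor of $H$ its own simple factor of $G$, whose dimension is larger by at least $5$. There is room for at most one such pair, and this determines $G$ and $H$. For a rational $4$-sphere, the bound on the dimension of an isometry group separates the factors of $H$ onto opposite sides, which is what replaces Eschenburg's classification.

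We have not found these two steps, or the part of Proposition \ref{simple} that treats two factors, in the literature. The other ingredients are known. Comparing degrees and recognizing Hopf actions follows \cite{KZ,To}, and the remaining borrowed arguments are credited and proved where they occur.

Section 2 contains the dimension count. Sections 3 and 4 produce rows 6--7 and rows 1--5, respectively. Sections 5 and 6 deal with tori acting on $SU(2)\times SU(2)$.

\section{Preliminaries and the Dimension Count}

Let $M^n=G\bq H$ be reduced, with $n\in\{4,5\}$. After passing to a finite cover of $H$, write
$$G=G_1\times\dots\times G_m,\qquad H=H_1\times\dots\times H_l\times T^k,$$
with all $G_i$ and $H_j$ simple and simply connected. An element $h$ has a fixed point iff $f_1(h)$ and $f_2(h)$ are conjugate. So effective freeness means that this happens only when they are central. In particular, the ineffective kernel is finite. If $H=K\times L$ and $K$ acts only on the right, then $L$ acts effectively freely on $G/K$ with quotient $M$.

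\emph{In Sections 2--4, homotopy groups are tensored with $\Q$.} A compact Lie group then has no even homotopy groups, and a simple one has $\pi_3=\Q$. The bundle $G\to M$ gives exact sequences
\begin{equation}\label{seq}
0\to\pi_{2d}(M)\to\pi_{2d-1}(H)\xrightarrow{\ f_{1*}-f_{2*}\ }\pi_{2d-1}(G)\to\pi_{2d-1}(M)\to0,
\end{equation}
in which the middle map is induced by the orbit map $h\mapsto f_1(h)f_2(h)^{-1}$. Thus $\dim\pi_2(M)=k$, and $\pi_*(M)$ is finite dimensional. Friedlander and Halperin \cite{FH} (see also \cite[\S32]{FHT}) proved that a closed simply connected $n$-manifold with finite dimensional rational homotopy satisfies $\sum_{j\text{ even}}j\dim\pi_j\le n$. Hence
\begin{equation}\label{fh}
2k+4\dim\pi_4(M)\le n.
\end{equation}

We will use two elementary facts repeatedly.

\begin{itemize}
\item[(A)] If a simple group $G$ has a closed subgroup of codimension $c>0$, then $\dim G\le c(c+1)/2$, since $G$ acts on the coset space isometrically with finite kernel. The simple groups of dimension at most $15$ are $SU(2)$, $SU(3)$, $Sp(2)$, $\Gtwo$, $SU(4)$, of dimensions $3,8,10,14,15$. So a proper simple subgroup of a simple group has codimension at least $5$, with equality only if the pair is locally $(SU(3),SU(2))$ or $(SU(4),Sp(2))$.

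\item[(B)] If a circle acts linearly, nontrivially and effectively freely on a sphere, then its weights all have the same nonzero absolute value, because all isotropy groups agree. If $SU(2)$ acts in this way, the same remark applied to its maximal torus shows that the representation is a sum of copies of $\C^2$. In both cases the image is conjugate in the orthogonal group to that of the Hopf action.
\end{itemize}

The next argument is taken from the proof of \cite[Lemma 4.1]{To}.

\begin{proposition}\label{onto}
If the left or the right homomorphism $H\to G_i$ is onto, then the component $\pi_3(H)\to\pi_3(G_i)$ of $f_{1*}-f_{2*}$ is zero.
\end{proposition}

\begin{proof}
A surjection $H\to G_i$ is an isomorphism on one factor $H_j$ and is trivial on the other factors. Since $H_j$ is not transitive on $G_i$, it also acts nontrivially on the opposite side. The homomorphism on that side is then also an isomorphism on $H_j$ and trivial on the other factors. So the two homomorphisms differ by an automorphism of $G_i$. Automorphisms preserve the Cartan $3$-form, and therefore act trivially on $\pi_3(G_i)$.
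\end{proof}

\begin{proposition}\label{count}
One of the following holds.
\begin{enumerate}
\item $G=SU(2)\times SU(2)$ and $H=T^{6-n}$.
\item $H=K\times T^{5-n}$, where $(G,K)$ is $(SU(3),SU(2))$ or $(SU(4),Sp(2))$.
\item $n=4$ and $k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume we are not in case 3. Then $\pi_4(M)=0$. This follows from \eqref{fh} if $k>0$. If $k=0$ and $n=5$, it follows from Poincar\'e duality and the rational Hurewicz theorem.

By \eqref{seq}, the map $\bigoplus\pi_3(H_j)\to\bigoplus\pi_3(G_i)$ is injective. Its matrix has a nonzero $l\times l$ minor, and some term in the expansion of this minor is nonzero. So we can number the $G_i$ in such a way that $\pi_3(H_j)\to\pi_3(G_j)$ is nonzero for all $j\le l$. Then one of the two homomorphisms $H_j\to G_j$ is nontrivial, and it is not onto by Proposition \ref{onto}. Now
$$n+k=\sum_{j\le l}(\dim G_j-\dim H_j)+\sum_{i>l}\dim G_i.$$
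The left side lies between $4$ and $7$, since $k\le2$ by \eqref{fh}. By (A), each term of the first sum is at least $5$, and each term of the second is either $3$ or at least $8$. Hence either $l=0$ and we are in case 1, or $l=m=1$.

If $l=m=1$, then $\pi_3(M)=0$ by \eqref{seq}. The map $M\to BT^k$ given by a basis of $H^2(M;\Z)$ is therefore rationally $4$-connected, and so is injective on $H^4(\,\cdot\,;\Q)$. This gives $k\le k(k+1)/2\le b_4(M)=5-n$. So $\dim G-\dim H_1=n+k\le5$, and (A) puts us in case 2.
\end{proof}

\section{\texorpdfstring{Quotients of $SU(3)/SU(2)$ and $SU(4)/Sp(2)$}{Quotients of SU(3)/SU(2) and SU(4)/Sp(2)}}

\begin{proposition}\label{cp2}
In case 2 of Proposition \ref{count}, the action is homogeneous if $n=5$. If $n=4$, the inhomogeneous actions are those of rows 6 and 7, and their quotient is $\C P^2$.
\end{proposition}

\begin{proof}
All nontrivial homomorphisms $Sp(2)\to SU(4)$ are conjugate. There are two classes of nontrivial homomorphisms $SU(2)\to SU(3)$, with images $SU(2)$ and $SO(3)$, and both send an element of order $3$ to a matrix with eigenvalues $1,e^{\pm2\pi i/3}$. So if $K$ acted on both sides, some $f_1(h)$ and $f_2(h)$ would be conjugate and not central. We may thus assume that $K$ acts only on the right. This settles $n=5$.

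Let $n=4$, so that $H=K\times S^1$. If the image of $K$ is $SO(3)$ or $Sp(2)$, then its centralizer is finite, so the circle acts only on the left. This excludes $SO(3)$, since every circle in $SU(3)$ contains an involution, and every involution is conjugate to $\diag(1,-1,-1)\in SO(3)$.

For $K=Sp(2)$ we have $G/K=Spin(6)/Spin(5)=S^5$. By (B), $M=\C P^2$ and the circle is unique up to conjugation by $O(6)$. Such a conjugation lifts to an automorphism of $G$ preserving the conjugacy class of $K$. The circle $\diag(z,z,z,\bar z^3)$ has weights $\pm2$ on $\Lambda^2\C^4=\R^6\otimes\C$, so we obtain row 7.

Finally, let $K$ be the upper block $SU(2)\subseteq SU(3)$. After conjugation, the circle acts by $\diag(z^{a_1},z^{a_2},z^{a_3})$ on the left, with $\sum a_i=0$, and by $\diag(z^b,z^b,\bar z^{2b})$ on the right. The last column identifies $G/K$ with $S^5$, on which the weights are $a_i+2b$, with sum $6b$. By (B), $M=\C P^2$ and, up to order and scale, the weights are $(6,6,6)$ or $(6,6,-6)$. So $(a_1,a_2,a_3;b)$ is proportional to $(0,0,0;3)$, which is homogeneous, or to $(4,4,-8;1)$, which is row 6 with the sides interchanged.

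Conversely, in rows 6 and 7 an element $z$ has a fixed point on $S^5$ only if $z^6=1$ or $z^2=1$, respectively. The matrix on the side opposite to $K$ is then scalar, so both actions are effectively free.
\end{proof}

\section{Rational 4-Spheres}

In case 3 of Proposition \ref{count}, $M$ is a rational homology $4$-sphere. So $\pi_4(M)=\pi_7(M)=\Q$, and the other homotopy groups vanish. By \eqref{seq}, $l=m+1$ and $\pi_3(H)\to\pi_3(G)$ is onto. Proposition \ref{onto} now shows that
\begin{equation}\label{proper}
\text{none of the left or right homomorphisms $H\to G_i$ is onto.}
\end{equation}

We recall two standard lists. The \emph{degrees} of a compact group are the integers $d$, counted with multiplicity $\dim\pi_{2d-1}$. For the simple groups they are as follows.
\begin{center}
\begin{tabular}{|l|l||l|l|}
\hline
$SU(r)$ & $2,3,\dots,r$ & $F_4$ & $2,6,8,12$\\
$Spin(2r+1)$, $Sp(r)$ & $2,4,\dots,2r$ & $E_6$ & $2,5,6,8,9,12$\\
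$Spin(2r)$ & $2,4,\dots,2r-2$ and $r$ & $E_7$ & $2,6,8,10,12,14,18$\\
$\Gtwo$ & $2,6$ & $E_8$ & $2,8,12,14,18,20,24,30$\\
\hline
\end{tabular}
\end{center}
For the simple groups other than $SU(2)$, the nontrivial irreducible real representations of dimension at most $8$ are the following, listed by dimension.
\begin{equation}\label{reps}
\begin{array}{|c|c|c|c|c|c|}
\hline
SU(3)&Sp(2)&\Gtwo&SU(4)&Spin(7)&Spin(8)\\
\hline
6,\ 8&5,\ 8&7&6,\ 8&7,\ 8&8,\ 8,\ 8\\
\hline
\end{array}
\end{equation}
Those of dimension $8$ are transitive on $S^7$, except for the adjoint representation of $SU(3)$. The three representations of $Spin(8)$ are permuted by triality.

\begin{proposition}\label{s4}
Suppose $G$ is simple. After possibly interchanging the sides, $H=K\times L$, where $K$ acts only on the right, $G/K$ is one of the spheres
$$Sp(2)/Sp(1),\quad SU(4)/SU(3),\quad Spin(7)/\Gtwo,\quad Spin(8)/Spin(7),$$
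and $L=SU(2)$ acts on $G/K=S^7$ by the Hopf action. So $M=S^4$. The inhomogeneous actions of this kind are those of rows 1--5.
\end{proposition}

\begin{proof}
First let $G=Sp(2)$, so that $H=Sp(1)^2$. Up to conjugacy, a nontrivial homomorphism $H\to G$ is either the block embedding, or is trivial on one factor and is $\C^2\oplus\C\oplus\C$, $\C^2\oplus\C^2$ or $\operatorname{Sym}^3\C^2$ on the other. On the maximal torus of that factor it is then $z\mapsto\diag(z,z^r)$, with $r=0$, $1$ or $3$ respectively. Each of these homomorphisms agrees with the block embedding on a circle $\{(z,z^r)\}$, up to the order of the factors. So if $f_1$ or $f_2$ is the block embedding, the other is trivial, and we have the homogeneous space $Sp(2)/Sp(1)^2$. Otherwise the two factors act on opposite sides, with exponents $r$ and $r'$. The matrices $\diag(z,z^r)$ and $\diag(z,z^{r'})$ are conjugate whenever $z^{r-r'}=1$ or $z^{r+r'}=1$, and are central only if $z=\pm1$. Hence $r\ne r'$ and $r+r'\le2$, which is row 1.

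Now let $G\ne Sp(2)$, and write $H=K\times L$ with $\dim K\ge\dim L$. Since $\dim G=\dim H+4\ge10$, we have $\dim G>10$. By (A), $G$ has no closed subgroup of codimension $4$, so neither $f_1$ nor $f_2$ is nontrivial on both factors. We may thus assume that $K$ acts only on the right and $L$ only on the left.

By \eqref{seq}, the degrees of $H$ are those of $G$ with one $4$ replaced by a $2$. In particular $4$ is a degree of $G$. So $G$ is classical, and its even degrees $2,4,\dots$ have no gaps. If $G=Spin(8)$, then $H$ has degrees $2,2,4,6$. If not, then $4$ is not a degree of $H$, so each of $K$ and $L$ is $SU(2)$, $SU(3)$ or exceptional. None of these groups has the degree $16$, so $18$ cannot occur, which excludes $E_7$ and $E_8$. None of the rest has the degree $10$, so $12$ cannot occur, which excludes $F_4$ and $E_6$. No simple group has degrees $(2,3,3,4)$, $(2,3,4,6)$ or $(2,4,6,6)$, so $L=SU(2)$. Altogether, $(G,K,L)$ is one of
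$$\begin{array}{lll}
(SU(4),SU(3),SU(2)),&(Spin(7),\Gtwo,SU(2)),&(Spin(8),Spin(7),SU(2)),\\[2pt]
(Sp(3),\Gtwo,SU(2)),&(Spin(8),Sp(3),SU(2)),&(Spin(8),\Gtwo,Sp(2)).
\end{array}$$

The second line does not occur. The group $\Gtwo$ has no nontrivial representation on $\C^6$, and $Sp(3)$ has none on $\R^8$. In the last triple, $\Gtwo$ acts on $\R^8$ as $\R^7\oplus\R$, and $Sp(2)$ acts as $\mathbb{H}^2$ or through $SO(5)$. Each of these images contains an $SU(2)$ acting as $\C^2$ plus a trivial $\R^4$, namely $SU(2)\subseteq SU(3)\subseteq\Gtwo$, $Sp(1)\times1$, and $SU(2)\subseteq SO(4)$. Such subgroups are conjugate in $O(8)$, hence in $SO(8)$ because they commute with a reflection. Their lifts to $Spin(8)$ are then conjugate, contradicting effective freeness.

In the first line, \eqref{reps} shows that $K$ is embedded as an isotropy group of a transitive linear action of $G$ on $S^7$. For $G=Spin(8)$ we may take this to be the vector representation, by triality. By (B), the action of $H$ is effectively free iff $L$ acts on $\R^8$ as $\C^2\oplus\C^2$. For $SU(4)$, this is row 2. For $Spin(8)$, it determines $L$ up to conjugation by $O(8)$, which preserves the conjugacy class of $K$, and we get row 3. For $Spin(7)$, let $0,\pm a,\pm b,\pm c$ be the weights of $L$ on $\R^7$, with $a\ge b\ge c\ge0$. The spin weights $\frac12(\pm a\pm b\pm c)$ are all $\pm1$ iff $(a,b,c)=(2,0,0)$, which is row 5. In the same way, $Spin(3)$ acts by the Hopf action on the half-spin sphere $Spin(8)/\overline{Spin(7)}$. So row 4 is free as well, and is equivalent to row 3.
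\end{proof}

It remains to see that $G$ is simple. The first paragraph of the next proof is the argument of \cite[Section 1]{KZ}, attributed there to Wilking and found also in \cite{To}. It suffices under Totaro's convention that $H$ itself is not transitive on any $G_i$. The rest of the proof is needed only because the definition in \cite{De1} restricts just the simple factors of $H$.

\begin{proposition}\label{simple}
In case 3 of Proposition \ref{count}, the group $G$ is simple.
\end{proposition}

\begin{proof}
Suppose $m\ge2$. By \eqref{seq}, the image of $\pi_*(H)$ in $\pi_*(G)$ has codimension one, so it projects onto $\pi_*(G_i)$ for some $i$. The rational cohomology of a compact connected group is an exterior algebra on generators dual to its homotopy. So the orbit map $H\to G_i$ pulls back generators to part of a system of generators. It is therefore nonzero on the top class, and hence onto. That is, $H$ is transitive on $G_i$.

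The isotropy group $S$ of this action is connected, since $G_i$ is simply connected, and $M$ is the quotient of the remaining factors by $S$. This presentation inherits \eqref{proper}. It is reduced, because a simple group transitive on a factor must map onto it, for dimension reasons. By repeating this step, we may assume that $G=G'\times G''$ has two simple factors, that $H=H_1\times H_2\times H_3$ is transitive on $G''$, and that the isotropy group $S=KL$ acts on $G'$ as in Proposition \ref{s4}.

The identity component $N$ of the normalizer of $K$ in $G'$ is $Sp(1)^2$, $U(3)$, $\Gtwo$ or $Spin(7)$. The orthogonal complement of its Lie algebra is irreducible under $K$ and generates the Lie algebra of $G'$. So $N$ contains every proper connected subgroup containing $K$. By \eqref{proper}, it contains the image of the right homomorphism $H\to G'$. Thus one factor of $H$, say $H_1$, has the same image as $K$, and the images of $H_2$ and $H_3$ have dimension at most $3$. It follows that $K$ projects onto $H_1$, and that $L$, which commutes with $K$, lies in $H_2\times H_3$. Moreover $H=(H_2\times H_3)S$, so $H_2\times H_3$ is transitive on $G''$, and
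$$\dim G''=\dim H_2+\dim H_3-3.$$
Neither $H_2$ nor $H_3$ is transitive alone, so both act nontrivially on $G''$. By \eqref{proper}, both have smaller dimension than $G''$. Hence neither is $SU(2)$.

Consequently $H_2\times H_3$ acts on $G'$ only on the left, and so acts linearly on $G'/K=S^7$. It has no fixed point there, as it contains $L$. By \eqref{reps}, the representation on $\R^8$ is irreducible. An irreducible complex representation nontrivial on both factors has dimension at least $9$, so one factor, say $H_3$, acts trivially on $\R^8$ and hence on $G'$. The image of $H_2$ contains that of $L$, and thus contains $-I$. This excludes the adjoint representation of $SU(3)$, while \eqref{proper} excludes $Spin(8)$. So $H_2$ is $Sp(2)$, $SU(4)$ or $Spin(7)$, and is transitive on $G'/K$.

Therefore $H$ is transitive on $G'$ too, with $H_3$ as a simple factor of the isotropy group. Apply Proposition \ref{s4} to the action of this isotropy group on $G''$. Since $H_3\ne SU(2)$, it acts on one side only, and $G''/H_3=S^7$. As before, $H_2$ acts only on the other side. So it acts linearly on this second sphere, and it is transitive there. By \eqref{reps}, the two representations of $H_2$ on $\R^8$ are equivalent. Now $L$ acts on both spheres through $H_2$. It acts freely on the first, but it fixes a point of the second because $L\subseteq S$. This is a contradiction.
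\end{proof}

\section{\texorpdfstring{$(SU(2)\times SU(2))\bq T^2$}{(SU(2) x SU(2)) // T2}}

Only case 1 of Proposition \ref{count} is left. We identify $SU(2)$ with the unit quaternions $p+qj$ and conjugate $f(H)$ into the standard maximal torus. For unit complex numbers $\lambda$ and $\mu$,
\begin{equation}\label{quat}
\lambda(p+qj)\bar\mu=\lambda\bar\mu\,p+\lambda\mu\,qj.
\end{equation}
So $T$, the quotient of $H=T^k$ by the ineffective kernel, acts on the coordinates $(p_1,q_1;p_2,q_2)$ of $S^3\times S^3$ by four characters $(\alpha_1,\alpha_2;\beta_1,\beta_2)$. They determine $f(H)$, since $(\lambda,\mu)\mapsto(\lambda\bar\mu,\lambda\mu)$ is a finite cover. We write characters additively. On the first factor, interchanging the sides changes the sign of $\alpha_1$, and conjugating the right side by $j$ exchanges $\alpha_1$ and $\alpha_2$. The same holds on the second factor. So, up to equivalence, we may change the sign of any of the four characters.

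The largest isotropy groups occur where each factor has a single nonzero coordinate, and they are the groups $\ker\alpha_i\cap\ker\beta_j$. Hence
\begin{equation}\label{free}
\text{$T$ acts freely iff each pair $\alpha_i,\beta_j$ generates the character group of $T$.}
\end{equation}

For $k=2$, the arithmetic below is that of \cite[Section 3]{De1}. It also arises in the work of Orlik and Raymond \cite{OR}; see \cite[Section 3]{GGK}. The decomposition used for row 10 is Totaro's \cite[Section 2]{To}.

\begin{proposition}\label{torus}
Up to equivalence, the effectively free actions of $T^2$ on $SU(2)\times SU(2)$ are those of rows 8--10, and their quotients are as listed.
\end{proposition}

\begin{proof}
Three of the conditions in \eqref{free} say that $\alpha_1,\beta_1$ is a basis and that, after changes of sign,
$$\alpha_2=\alpha_1+r\beta_1,\qquad\beta_2=s\alpha_1+\beta_1.$$
The fourth says that $1-rs=\pm1$. Negating both $\beta_j$ negates $r$ and $s$, and exchanging the factors of $G$ exchanges $r$ and $s$. So we may assume that $r=0$ or that $(r,s)=(1,2)$. By \eqref{quat}, rows 8 and 9 multiply the coordinates by $(z^2,z^2;w,z^{2s}w)$, and row 10 multiplies them by $(z,zw^2;w^2,z^2w^2)$. These are exactly the two cases.

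Let $r=0$. Dividing by $\ker\alpha_1$ leaves $S^3\times\C P^1$. The remaining circle acts on $S^3$ by the Hopf action, and on $\C P^1=S^2$ by a loop representing $s$ times the generator of $\pi_1(SO(3))=\Z/2$. This loop is the clutching function of the $S^2$ bundle $M\to S^2$. So $M$ is $S^2\times S^2$ for even $s$, and is the nontrivial bundle $\C P^2\#-\C P^2$ for odd $s$.

Let $(r,s)=(1,2)$. In the coordinates $(x,y)$ on $T$ given by $\alpha_1,\alpha_2$, the action is $(xp_1,yq_1;\bar xyp_2,xyq_2)$. Where $|p_1|\ge|q_1|$, use $x$ to make $p_1>0$. Then $[q_1:p_2:q_2]$ identifies this half of $M$ with the complement of a round ball about $[1:0:0]$ in $\C P^2$. Where $|q_1|\ge|p_1|$, use $y$ to make $q_1>0$. Then $[p_1:\bar p_2:q_2]$ does the same for the other half. The two boundary spheres are glued by the reflection $(p_2,q_2)\mapsto(\bar p_2,q_2)$, so $M=\C P^2\#\C P^2$.
\end{proof}

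Theorem \ref{ThmA} follows from Propositions \ref{count}, \ref{cp2}, \ref{s4}, \ref{simple} and \ref{torus}.

\section{\texorpdfstring{$(SU(2)\times SU(2))\bq S^1$}{(SU(2) x SU(2)) // S1}}

By Smale \cite{Sm} and Barden \cite{Ba}, a closed simply connected $5$-manifold with $H_2(M;\Z)\cong\Z$ is diffeomorphic to $S^3\times S^2$ if $w_2=0$, and to $S^3\,\hat\times\,S^2$ otherwise. We compute $w_2$ from a stable splitting of the tangent bundle. This method is well known; see \cite[Section 3]{KZ} and, for the present quotients, \cite[Section 2]{SS}.

\begin{proposition}\label{circle}
Let $\gcd(a,b,c,d)=1$ and put $D=\gcd(a^2-c^2,b^2-d^2)$. The action $(z^a,z^b)\times(z^c,z^d)$ is effectively free iff $D\in\{1,4\}$. The quotient is $S^3\times S^2$ if $D=1$, and $S^3\,\hat\times\,S^2$ if $D=4$.
\end{proposition}

\begin{proof}
Let $e=\gcd(a-c,a+c,b-d,b+d)$. This divides $\gcd(2a,2b,2c,2d)=2$, and $e=2$ iff $D$ is even. By \eqref{quat}, the weights of the effective circle $T$ are
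$$(\alpha_1,\alpha_2;\beta_1,\beta_2)=\tfrac1e\,(a-c,\ a+c;\ b-d,\ b+d).$$
Condition \eqref{free} says that $\gcd(\alpha_1\alpha_2,\beta_1\beta_2)=1$. This means $D=e^2$, or equivalently $D\in\{1,4\}$.

Suppose this holds. The circle bundle $S^3\times S^3\to M$ has $2$-connected total space. So $M$ is simply connected, $H_2(M;\Z)\cong\Z$, and the associated complex line bundle $\xi$ has $c_1(\xi)$ a generator of $H^2(M;\Z)$. The two unit normal fields of $S^3\times S^3\subseteq\C^4$ and the vector field of the action are $T$-invariant. Hence
$$TM\oplus\R^3\cong\xi^{\alpha_1}\oplus\xi^{\alpha_2}\oplus\xi^{\beta_1}\oplus\xi^{\beta_2},
\qquad\text{and so}\qquad
w_2(M)=\tfrac2e(a+b)\,c_1(\xi)\bmod2.$$
If $e=1$, this vanishes. If $e=2$, then $a=\alpha_1+\alpha_2$ and $b=\beta_1+\beta_2$. One of $\alpha_1\alpha_2$ and $\beta_1\beta_2$ is odd, so one of $a$ and $b$ is even. They are not both even, since $c$ and $d$ would then be even too. So $a+b$ is odd and $w_2(M)\ne0$.
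\end{proof}

Theorem \ref{ThmB} follows from Propositions \ref{count}, \ref{cp2} and \ref{circle}.

\end{document}
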